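\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\PI}{$\mathrm{P_I}$}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stokes multipliers of the first Painlev\'e transcendent at a pole:
a short proof of the uniform asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of the first Painlev\'e equation is determined by a pole $p$ and the free
coefficient $H$ of its Laurent series there. For real solutions, Long, Li and Wang found the
behavior of the Stokes multipliers as $H\to\pm\infty$, uniformly in $p$, by comparing a cubic
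oscillator with the Weber and Airy equations along Stokes curves. We give a short proof that
uses neither comparison equations nor Stokes curves. The Liouville--Green approximation is
applied on straight lines that avoid the turning points. The Gamma functions, which describe
the collision of two turning points, come from Euler's reflection formula and the maximum
principle in a parameter. Two remainder bounds in the original statement are too small to be
true. We prove the theorem with these two bounds corrected, and we show that both original
bounds fail.
\end{abstract}

\noindent\textbf{MSC classification (2020):} 34M40, 34M55, 34M60, 34E20

\section{Introduction}

A Painlev\'e transcendent can be described near a pole, and also near infinity, by formulas
with two parameters. To relate the two sets of parameters is a connection problem. For the
first Painlev\'e equation such problems remain largely unsolved \cite{Clarkson}, and the known
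answers are asymptotic. The purpose of this paper is to give an elementary derivation of one
of them.

\subsection{Local behaviors of \texorpdfstring{\PI}{PI} and the connection problem}

Let $y(t;p,H)$ be the solution of the first Painlev\'e equation (\PI) $y''=6y^2+t$ with
\[
y=\frac1{(t-p)^2}-\frac p{10}(t-p)^2-\frac16(t-p)^3+H(t-p)^4+\cdots .
\]
Kapaev \cite{Kapaev} expressed the behavior of a real solution as $t\to-\infty$ through its
Stokes multipliers $s_k$. The solution oscillates if $\Im s_0>0$, is a separatrix if
$\Im s_0=0$, and has infinitely many negative poles if $\Im s_0<0$. Connecting a pole to
$-\infty$ therefore means finding $s_k$ in terms of $(p,H)$.

Long, Li and Wang \cite{LLW} did this for large $|H|$ and arbitrary real $p$. Following the
method of Bassom, Clarkson, Law and McLeod \cite{BCLM}, they map neighborhoods of Stokes curves
conformally, approximate solutions by parabolic cylinder or Airy functions, and match these
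approximations direction by direction. Long, Jiang and Li \cite{LJL} later obtained complete
expansions, again with Airy functions, in the regime of the tritronqu\'ee poles. Earlier,
Masoero \cite{Masoero} had studied the same linear problem by the complex WKB method, using a
topological classification of Stokes graphs to find suitable paths; see also \cite{DM}. His
estimates hold away from the turning points. The main difficulty in \cite{LLW} is uniformity
when two turning points collide, for which the classical tool is a comparison with Weber's
equation \cite{Olver75}.

Our proof has three steps.
\begin{enumerate}
\item[(1)] One Gronwall estimate on an explicit straight line gives one Stokes multiplier as a
single exponential. Three lines suffice for $H\to-\infty$.
\item[(2)] The algebraic relations among the $s_k$ give the multipliers that oscillate.
\item[(3)] Near the collision we let a parameter run over a small complex disc. On its boundary
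the turning points are distinct and step (1) applies. The maximum principle carries the
estimate to the interior.
\end{enumerate}
The estimate in step (1) is the standard Liouville--Green bound \cite[Chap.~6]{Olver}, and we
include its proof. Step (3) uses a positivity argument along a line that is familiar for
complex oscillators \cite{Shin}. It is related to the identification of spectral determinants
by their zeros and asymptotics \cite{Voros}. The form of its conclusion, a Gamma function of a
corrected action, is known in exact WKB analysis \cite{DDP}. What we add is the choice of the
lines and the replacement of all turning point analysis by step (3).

\subsection{Monodromy theory for \texorpdfstring{\PI}{PI} and the cubic oscillator}

Write $p=2C\xi^{4/5}$ and $H=-D\xi^{6/5}/7$ with $\xi>0$. The substitution
$\lambda=\xi^{2/5}\eta$ turns the equation $Y''=(4\lambda^3+2p\lambda-28H)Y$ into
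\begin{equation}\label{ode}
\frac{d^2Y}{d\eta^2}=\xi^2F(\eta)Y,\qquad F(\eta)=4(\eta^3+C\eta+D).
\end{equation}
Put $\theta(\eta)=\frac45\eta^{5/2}+2C\eta^{1/2}$, so that
$F^{1/2}=\theta'+\cO(\eta^{-3/2})$ at infinity. We take two facts about \eqref{ode} from the
literature. Neither involves a large parameter.

First \cite[Theorem 6.1]{Sibuya}, for each $k\in\mathbb Z$ there is a unique solution $Y_k$,
entire in $(\eta,C,D)$, such that
\begin{equation}\label{sibuya}
Y_k\sim\eta^{-3/4}e^{-(-1)^k\xi\theta},\qquad Y_k'/Y_k\sim-(-1)^k\xi\theta'
\end{equation}
as $\eta\to\infty$ in closed subsectors of $|\arg\eta-\frac{2k\pi}5|<\frac{3\pi}5$. The
Wronskian of $Y_k$ and $Y_{k+1}$ is $4(-1)^k\xi$. Hence
\begin{equation}\label{defs}
Y_{k+1}=Y_{k-1}+s_kY_k
\end{equation}
with $s_k$ entire in $(C,D)$. Second \cite[Corollary A.8]{BT}, these $s_k$ are the Stokes
multipliers of $y(t;p,H)$; see also \cite{Masoero}. Our normalization is that of
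\cite[\S1.3]{LLW}.

By uniqueness $Y_{k+5}=iY_k$, and
$\overline{Y_k(\bar\eta)}=Y_{-k}(\eta)$ if $C,D$ are real. Express $Y_{k+2}$ in terms of
$Y_{k-1},Y_k$ by running \eqref{defs} forwards from $Y_{k-1},Y_k$ and backwards from
$Y_{k+4},Y_{k+3}$. This gives the well-known relations
\begin{equation}\label{cyclic}
s_{k+5}=s_k,\qquad s_ks_{k+1}=-1-is_{k+3},\qquad
s_{-k}=-\bar s_k\quad(C,D\in\mathbb R).
\end{equation}
For real $C,D$ and $s_1\ne0$ they imply
\begin{equation}\label{froms1}
s_1s_2=-1+i\bar s_1,\qquad s_0s_1=-1+\frac{s_1-i}{\bar s_1}.
\end{equation}
Finally, $p$ and $H$, and hence the $s_k$, are unchanged by the scaling
\begin{equation}\label{scaling}
(\xi,C,D)\mapsto(\rho^{5/2}\xi,\ \rho^{-2}C,\ \rho^{-3}D),\qquad \rho>0 .
\end{equation}

Section~\ref{sec:main} states the two theorems and Section~\ref{sec:proof} proves them.
Section~\ref{sec:sharp} justifies the changes to the remainder bounds, and
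Section~\ref{sec:disc} contains closing comments. Two lemmas on elliptic integrals are proved
in the appendices.

\section{Main results}\label{sec:main}

For a zero $\eta_*$ of $F$ such that the ray $\eta_*+(0,\infty)$ contains no other zero, let
\begin{equation}\label{defI}
I(\eta_*)=\lim_{R\to+\infty}\Big[\int_{\eta_*}^{\eta_*+R}F^{1/2}d\eta-\theta(\eta_*+R)\Big],
\qquad F^{1/2}\sim2\eta^{3/2}.
\end{equation}

\paragraph{$\bullet$ Case I: $H\to-\infty$.}
Here $D=1$. We use the factorization
\begin{equation}\label{mv}
F=4(\eta+2m)\big((\eta-m)^2-v\big),\qquad C=-3m^2-v,\quad D=2m(m^2-v),
\end{equation}
with $m>0$ and $v<m^2$. The zeros of $F$ are $\eta_0=-2m$, $\eta_1=m-\sqrt v$ and
$\eta_2=m+\sqrt v$, where $\sqrt v=-i|v|^{1/2}$ for $v<0$. The sign of $v$ is that of $C_*-C$,
where $C_*=-3/2^{2/3}$. Write $I_j=I(\eta_j)$ whenever this is defined, and set
\begin{equation}\label{kappa}
\kappa^2=\frac{4v}\pi\int_{-1}^1\sqrt{1-\tau^2}\,\sqrt{3m+\tau\sqrt v}\,d\tau .
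\end{equation}
For $v>0$ this equals $\frac2\pi\int_{\eta_1}^{\eta_2}|F|^{1/2}d\eta$. For $v<0$, cut the plane
along $(-\infty,\eta_0]$, vertically upwards from $\eta_1$, and vertically downwards from
$\eta_2$. Take $F^{1/2}>0$ on $(\eta_0,\infty)$. Then
\begin{equation}\label{kappahat}
\kappa^2=\frac2{\pi i}\int_{\eta_1}^{\eta_2}F^{1/2}d\eta,
\qquad\text{and we put}\qquad
\hat\kappa^2=-\frac2{\pi i}\int_{\eta_0}^{\eta_1}F^{1/2}d\eta .
\end{equation}

\begin{lemma}\label{lem:periods}
The number $\kappa^2$ is real and has the sign of $v$. For $v<0$ and any real $m$,
\begin{equation}\label{identities}
I_1=\bar I_2,\qquad \Im I_1=\frac{\pi\kappa^2}4,\qquad I_0=2\Re I_1,\qquad
\pi i\hat\kappa^2=-2\bar I_1 .
\end{equation}
In particular $\Re\hat\kappa^2=\kappa^2/2<0$. For $D=1$ there is $C_0>0$ such that
$\Im\hat\kappa^2=\frac2\pi\Re I_1$ has the sign of $C_0-C$ for all $C>C_*$. Moreover, $I_0<0$
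at $(C,D)=(1,0)$.
\end{lemma}

Appendix~\ref{app:A} contains the proof. Define
\[
E=I_2-\frac{\kappa^2}4\log\frac{\kappa^2}{4e},\qquad
\hat E=I_1-\frac{\hat\kappa^2}4\log\frac{\hat\kappa^2}{4e},
\]
where $\arg\kappa^2=-\pi$ if $\kappa^2<0$, which makes $E$ real, and
$\arg\hat\kappa^2\in(\frac\pi2,\frac{3\pi}2)$. Also put
\[
a=\frac{\xi\kappa^2}2,\qquad \hat a=\frac{\xi\hat\kappa^2}2,\qquad
\varepsilon=\frac1\xi\log\Big(e+\frac\xi{1+|a|}\Big).
\]

\begin{theorem}\label{thm:neg}
Let $H=-\xi^{6/5}/7$, $p=2C\xi^{4/5}$ and $\xi\to+\infty$.
\begin{enumerate}
\item[(i)] Let $\delta_1\in(0,C_0)$. Uniformly for $C\le\delta_1$,
\begin{align*}
s_0&=\Big[-\frac{i\sqrt{2\pi}}{\Gamma(\frac12+a)}+R_0\Big](2\xi)^{a}e^{-2\xi E},\\
s_1&=\Big[-\frac{i\sqrt{2\pi}}{\Gamma(\frac12-a)}+R_1\Big](2\xi)^{-a}e^{\pi ia+2\xi E},
\end{align*}
where
\[
\begin{array}{lll}
R_0=\cO\big(\varepsilon/\Gamma(\tfrac12+a)\big),&
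R_1=\cO\big(\varepsilon\,\Gamma(\tfrac12+a)\big)&\text{if }a\ge0,\\[4pt]
R_0=\cO\big(\varepsilon\,\Gamma(\tfrac12-a)\big),&
R_1=\cO\big(\varepsilon/\Gamma(\tfrac12-a)\big)&\text{if }a\le0.
\end{array}
\]
\item[(ii)] Let $\delta_2\in(C_*,0)$. Uniformly for $C\ge\delta_2$,
\begin{align*}
s_1&=\Big[-\frac{i\sqrt{2\pi}}{\Gamma(\frac12-\hat a)}+\hat R_1\Big]
(2\xi)^{-\hat a}e^{\pi i\hat a+2\xi\hat E},\\
s_2&=\Big[-\frac{i\sqrt{2\pi}}{\Gamma(\frac12+\hat a)}+\hat R_2\Big]
(2\xi)^{\hat a}e^{-2\pi i\hat a-2\xi\hat E},
\end{align*}
where
\[
\hat R_1=\cO\big(\xi^{-1}/\Gamma(\tfrac12-\hat a)\big),\qquad
\hat R_2=\cO\big(\xi^{-1}e^{\pi|\Im\hat a|}\,\Gamma(\tfrac12-\hat a)\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
This is \cite[Theorem 2.2]{LLW}, where $I_2,I_1,\hat E$ are called $I_E,I_F,F$. The minus sign
in \eqref{kappahat} accounts for the different cuts used there. The identities at the end of
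that theorem follow from \eqref{identities}, at $C=C_*$ by continuity. The leading terms and
the ranges of uniformity are the same as in \cite{LLW}. The remainders differ in two places.
\begin{enumerate}
\item[(a)] In part (i), \cite{LLW} has $\xi^{-1}$ in place of $\varepsilon$. We have
$\varepsilon=\cO(\xi^{-1})$ outside any fixed neighborhood of $C_*$, and
$\varepsilon=\cO(\xi^{-1}\log\xi)$ everywhere. Near $C_*$ the error $\cO(\xi^{-1})$ is
recovered after a shift of $a$ by $\cO(\xi^{-1})$; see Proposition~\ref{prop:disc}.
\item[(b)] The bound for $\hat R_2$ in \cite{LLW} lacks the factor $e^{\pi|\Im\hat a|}$.
\end{enumerate}
Proposition~\ref{prop:sharp} shows that the theorem is false if either change is undone.
\end{remark}

\paragraph{$\bullet$ Case II: $H\to+\infty$.}
Now $D=-1$, and $F$ has exactly one positive zero $\eta_+$.

\begin{theorem}\label{thm:pos}
Let $H=\xi^{6/5}/7$ and $p=2C\xi^{4/5}$. As $\xi\to+\infty$, uniformly for $C\in\mathbb R$,
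\[
s_0=-ie^{-2\xi I(\eta_+)}\big(1+\cO(\xi^{-1})\big).
\]
\end{theorem}

This is \cite[Theorem 2.11]{LLW}, with the error improved from $\cO(\xi^{-1/2})$. The formula
printed there omits the factor $2$ in the exponent and has $D=1$ in the integrand; the
calculation in its proof leads to the form above.

\section{Straight lines and proof of the theorems}\label{sec:proof}

\subsection{The estimate on a line}

Consider an oriented line $L$ given by $\eta=x+te^{i\phi}$, $t\in\mathbb R$. On $L$ equation
\eqref{ode} reads $Y_{tt}=\xi^2qY$, where $q(t)=e^{2i\phi}F(\eta)$. We call $L$
\emph{$k$-admissible} if
\[
\frac{2\pi}5<\phi-\frac{2k\pi}5<\frac{3\pi}5
\qquad\text{and}\qquad q(t)\notin(-\infty,0]\quad\text{for all }t .
\]
Powers of $q$ are principal, and on $L$ we take $F^{1/2}=e^{-i\phi}q^{1/2}$.

\begin{lemma}\label{lem:line}
A $k$-admissible line $L$ remains so under small complex changes of $(C,D)$. It has two zeros
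of $F$ on its left, counted with multiplicity, and one zero $\eta_*$ on its right. Locally
uniformly in $(C,D)$,
\begin{equation}\label{line}
s_k=-ie^{\xi\Pi_L}\Big[1+\frac1{48\xi}\oint\frac{F''}{F^{3/2}}\,d\eta+\cO(\xi^{-2})\Big],
\qquad \Pi_L=\oint F^{1/2}d\eta .
\end{equation}
The loop runs counterclockwise around the two left zeros, with $F^{1/2}$ continued from $L$.
If $k\in\{0,1\}$, then also $\Pi_L=-2(-1)^kI(\eta_*)$.
\end{lemma}

The term of order $\xi^{-1}$ will be needed only in Section~\ref{sec:sharp}.

\begin{proof}
Let $\omega=e^{2\pi i/5}$. The substitution $\eta\to\omega^k\eta$ replaces $(C,D)$ by
$(\omega^{3k}C,\omega^{2k}D)$ and $\theta$ by $(-1)^k\theta$. It preserves $q$ and turns
$Y_{k+j}$ into $\omega^{-3k/4}Y_j$. So we may assume $k=0$, provided that the ray in
\eqref{defI} is allowed any direction in $(\phi-\pi,\phi)$.

As $t$ goes from $-\infty$ to $+\infty$, $\arg q$ goes from $5\phi-3\pi\in(-\pi,0)$ to
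$5\phi-2\pi\in(0,\pi)$. Thus $\arg q$ stays in a compact subset of $(-\pi,\pi)$, and
$|q|\asymp(1+|t|)^3$. Both properties survive small changes of $(C,D)$. The total increase of
$\arg q$ is $\pi$. Each left zero contributes $\pi$ and each right zero $-\pi$, which gives the
count of zeros.

The real part of $S(t)=\int_0^tq^{1/2}$ increases from $-\infty$ to $+\infty$. With
$\arg\eta\to\phi-\pi$ and $\arg\eta\to\phi$ at the two ends, there are constants $c_\pm$ such
that
\[
\begin{array}{lll}
S=\theta+c_-+o(1),& q^{1/4}\sim\sqrt2\,e^{i\phi/2}\eta^{3/4}&(t\to-\infty),\\[3pt]
S=-\theta+c_++o(1),& q^{1/4}\sim-i\sqrt2\,e^{i\phi/2}\eta^{3/4}&(t\to+\infty).
\end{array}
\]
Set $h=2^{-1/2}e^{-i\phi/2}q^{1/4}e^{-\xi(S-c_-)}Y_{-1}$, and let a dot denote $d/dS$. By
\eqref{sibuya} and $Y_{-1}=Y_1-s_0Y_0$,
\begin{equation}\label{ends}
h(-\infty)=1,\qquad\dot h(-\infty)=0,\qquad h(+\infty)=is_0e^{-\xi(c_+-c_-)} .
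\end{equation}
The differential equation becomes $\ddot h+2\xi\dot h=\psi h$, where
$\psi=(4qq''-5q'^2)/(16q^3)$. Integrating it directly, and then with the factor $e^{2\xi S}$,
we get
\begin{equation}\label{volterra}
\dot h+2\xi(h-1)=\int_{-\infty}^t\psi h\,dS,\qquad
\dot h=\int_{-\infty}^te^{2\xi(S(\tau)-S(t))}\psi h\,dS(\tau).
\end{equation}
The exponential has modulus at most $1$, so
$|h-1|\le\xi^{-1}\int_{-\infty}^t|\psi h|\,|dS|$. Since
$\psi q^{1/2}=\cO((1+|t|)^{-7/2})$, Gronwall's inequality gives $h=1+\cO(\xi^{-1})$ on $L$,
locally uniformly in $(C,D)$. By dominated convergence $\dot h(+\infty)=0$. The first identity
in \eqref{volterra} and an integration by parts now yield
\[
h(+\infty)=1+\frac1{2\xi}\int_L\psi\,dS+\cO(\xi^{-2})
=1+\frac1{48\xi}\int_L\frac{F''}{F^{3/2}}\,d\eta+\cO(\xi^{-2}).
\]

Close $L$ by a large arc on the left. The arc contributes $o(1)$ to the last integral. On the
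arc $F^{1/2}$ has the primitive $-\theta+o(1)$, and
$\theta(e^{2\pi i}\eta)=-\theta(\eta)$. So the arc cancels the terms $\pm\theta$ in
$\int_LF^{1/2}d\eta$, and $c_+-c_-=\Pi_L$. With \eqref{ends} this proves \eqref{line}.

Lastly, cut the right half-plane of $L$ along the ray from $\eta_*$. The primitive of $F^{1/2}$
that vanishes at $\eta_*$ equals $\theta+I(\eta_*)+o(1)$ on the side of the cut containing the
end $t=-\infty$. On the other side it equals $-\theta-I(\eta_*)+o(1)$. Hence
$c_+-c_-=-2I(\eta_*)$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $F$ be given by \eqref{mv} with $m>0$ and $v\in\mathbb C$.
\begin{enumerate}
\item[(a)] The line $L_0:\eta=m+it$ is $0$-admissible if $\Re v\ge0$, $v\neq0$. For
$0<v\le m^2$ we have $\Pi_{L_0}=-2I_2$.
\item[(b)] The line $L_1:\eta=m+te^{5\pi i/6}$ is $1$-admissible if $\Re v\le0$, $v\ne0$. For
$v<0$ we have $\Pi_{L_1}=2I_1$. At $(m,v)=(0,-1)$ the same holds for a small translate of
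$L_1$ to the right.
\item[(c)] The line $L_{-2}:\eta=-m+te^{-\pi i/4}$ is $(-2)$-admissible if $0\le v\le m^2$,
and then $\Pi_{L_{-2}}=\pi i\kappa^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $q=4(3m+it)(t^2+v)$. The two factors have arguments in $(-\frac\pi2,\frac\pi2)$ and
$[-\frac\pi2,\frac\pi2]$. For $v>0$ the right zero is $\eta_2$.

(b) Here $q=4e^{-2\pi i/3}(3m-te^{-\pi i/6})(t^2-e^{\pi i/3}v)$. The two factors have
arguments in $(-\frac\pi6,\frac{5\pi}6)$ and $[-\frac\pi6,\frac{5\pi}6]$, so $|\arg q|<\pi$.
For $v<0$ the right zero is $\eta_1$. At $(m,v)=(0,-1)$, translate the line by a small $x>0$.
The factors become $x-te^{-\pi i/6}$ and $(t^2+e^{\pi i/3})(1+\cO(x))$, and the same bounds
hold.

(c) Here $q=-4i(\eta-\eta_0)(\eta_1-\eta)(\eta_2-\eta)$ and $\eta_0<-m<\eta_1\le\eta_2$. For
$t>0$ the first factor has argument in $(-\frac\pi4,0)$ and the other two in
$(0,\frac{3\pi}4)$. For $t<0$ these intervals are exchanged. Hence $\arg q$ lies in
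$(-\frac{3\pi}4,\pi)$ for $t\ge0$ and in $(-\pi,\frac\pi4)$ for $t<0$. The left zeros are
$\eta_1,\eta_2$. Since $F^{1/2}(-m)>0$, we have $F^{1/2}=i|F|^{1/2}$ on the lower edge of
$[\eta_1,\eta_2]$. So $\Pi_{L_{-2}}=2i\int_{\eta_1}^{\eta_2}|F|^{1/2}d\eta=\pi i\kappa^2$.
\end{proof}

\subsection{Case I: \texorpdfstring{$H\to-\infty$}{H to minus infinity}}

Let
\[
\sigma_0(b)=-\frac{i\sqrt{2\pi}}{\Gamma(\frac12+b)}(2\xi)^be^{-2\xi E},\qquad
\sigma_1(b)=-\frac{i\sqrt{2\pi}}{\Gamma(\frac12-b)}(2\xi)^{-b}e^{\pi ib+2\xi E}.
\]
The leading terms in part (i) of Theorem~\ref{thm:neg} are $\sigma_0(a)$ and $\sigma_1(a)$.
Denote those in part (ii) by $\hat\sigma_1$ and $\hat\sigma_2$. Euler's reflection formula
gives
\begin{equation}\label{euler}
\sigma_0(b)\sigma_1(b)=-1-e^{2\pi ib},\qquad \hat\sigma_1\hat\sigma_2=-1-e^{-2\pi i\hat a}.
\end{equation}
By Stirling's formula,
\[
\cG(b):=\frac{\sqrt{2\pi}\,(b/e)^b}{\Gamma(\frac12+b)}=1+\frac1{24b}+\cO(b^{-2})
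\qquad\big(b\to\infty,\ |\arg b|\le\tfrac{3\pi}4\big).
\]
The definitions of $E,\hat E$ and the identities \eqref{identities} give
\begin{equation}\label{stirling}
\begin{aligned}
\sigma_0(a)&=-ie^{-2\xi I_2}\cG(a)&&(v>0),\\
\sigma_1(a)&=-ie^{2\xi I_1}\cG(-a),\qquad \hat\sigma_1=-ie^{2\xi I_1}\cG(-\hat a)&&(v<0).
\end{aligned}
\end{equation}
For part (i) it is enough to prove that
\begin{equation}\label{goal}
\begin{gathered}
s_0=\sigma_0(a)(1+\cO(\varepsilon))\quad(v\ge0),\qquad
s_1=\sigma_1(a)(1+\cO(\varepsilon))\quad(v\le0),\\
s_0s_1=-1-e^{2\pi ia}+\cO(\xi^{-1}).
\end{gathered}
\end{equation}
Indeed, for $v\ge0$, division and \eqref{euler} then give
$s_1=\sigma_1(a)+\cO(\varepsilon/\sigma_0(a))$, which is the bound for $R_1$. The case $v\le0$
is symmetric.

Apply the scaling \eqref{scaling} with $\rho=\max(m,|v|^{1/2})$, keeping the same notation. It
does not change $a$, $\hat a$, $\xi I_j$, or the leading terms. Since
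$1=2m(m^2-v)\le4\rho^3$, the new $\xi$ is at least a quarter of the old one. The point $(m,v)$
now lies in the compact set
\[
\{m=1,\ -1\le v\le1\}\ \cup\ \{0\le m\le1,\ v=-1\}.
\]
Fix a small $r>0$. For $|v|\ge r$ we shall obtain errors $\cO(\xi^{-1})$. For $|v|\le r$ we
have $\rho\asymp1$, so the scaling changes $\varepsilon$ only by a bounded factor.

\paragraph{$\bullet$ The range $v\ge r$.}
Lemmas~\ref{lem:line} and \ref{lem:three} give
\[
s_0=-ie^{-2\xi I_2}(1+\cO(\xi^{-1})),\qquad is_3=is_{-2}=e^{2\pi ia}(1+\cO(\xi^{-1})).
\]
Here $a\asymp\xi$, so \eqref{goal} follows from \eqref{stirling} and $s_0s_1=-1-is_3$.

\paragraph{$\bullet$ The range $v\le-r$.}
The same two lemmas give
\begin{equation}\label{s1}
s_1=-ie^{2\xi I_1}(1+\cO(\xi^{-1})).
\end{equation}
Since $-a=-2\Re\hat a\asymp\xi$, both $s_1/\sigma_1(a)$ and $s_1/\hat\sigma_1$ are
$1+\cO(\xi^{-1})$ by \eqref{stirling}. Moreover, \eqref{identities} yields
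\[
s_1/\bar s_1=-e^{2\pi ia}(1+\cO(\xi^{-1})),\qquad
i\bar s_1=-e^{-2\pi i\hat a}(1+\cO(\xi^{-1})).
\]
If the original $C$ is at most $\delta_1$, then $\Re I_1$ has a positive lower bound by
Lemma~\ref{lem:periods}. So $1/\bar s_1$ is exponentially small, and the second relation in
\eqref{froms1} completes \eqref{goal}.

If $r$ is small, this range contains all of $C\ge\delta_2$. The first relation in
\eqref{froms1}, together with \eqref{euler}, gives
\[
s_2-\hat\sigma_2=\cO\big(\xi^{-1}(1+|e^{-2\pi i\hat a}|)/\hat\sigma_1\big).
\]
By the definition of $\hat R_2$,
\begin{equation}\label{R2}
\hat R_2=\frac{i}{\sqrt{2\pi}}\,\Gamma(\tfrac12-\hat a)\,e^{\pi i\hat a}\,
\hat\sigma_1\,(s_2-\hat\sigma_2).
\end{equation}
This proves part (ii).

\paragraph{$\bullet$ The range $|v|\le r$.}
Here $m=1$, and we let $v$ be complex. The next lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:E}
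For $m=1$, the functions $\kappa^2$ and $E$ extend holomorphically to a neighborhood of $v=0$,
and $\kappa^2=2\sqrt3\,v\,(1+\cO(v))$.
\end{lemma}

Choose $r<1$ so small that, on the disc $|v|\le r$, these extensions exist,
$|\kappa^2/v|\asymp1$, $|\arg(\kappa^2/v)|\le\frac\pi8$, and $L_{-2}$ is admissible. By
analytic continuation $\Pi_{L_{-2}}=\pi i\kappa^2$ on the disc. For large $\xi$,
Lemma~\ref{lem:line} therefore allows us to write
\begin{equation}\label{atilde}
is_3=e^{2\pi i\tilde a},\qquad \tilde a=a+\cO(\xi^{-1}),
\end{equation}
with $\tilde a$ holomorphic in $v$. From \eqref{cyclic} and \eqref{euler} we obtain the exact
identity
\begin{equation}\label{exact}
s_0s_1=-1-e^{2\pi i\tilde a}=\sigma_0(\tilde a)\,\sigma_1(\tilde a).
\end{equation}

We record the effect of replacing $a$ by $\tilde a$. If $\Re v\ge0$, then $a$ lies in the
sector $|\arg a|\le\frac{5\pi}8$, and $a=\cO(\xi)$. So for $|b-a|\le\frac14$,
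\[
\frac d{db}\log\sigma_0(b)=\log2\xi-\frac{\Gamma'}{\Gamma}(\tfrac12+b)
=\log\frac\xi{1+|a|}+\cO(1)=\cO(\xi\varepsilon).
\]
The same bound holds for $\sigma_1$ if $\Re v\le0$. Hence
\begin{equation}\label{shift}
\frac{\sigma_0(\tilde a)}{\sigma_0(a)}=1+\cO(\varepsilon)\quad(\Re v\ge0),\qquad
\frac{\sigma_1(\tilde a)}{\sigma_1(a)}=1+\cO(\varepsilon)\quad(\Re v\le0).
\end{equation}

\begin{proposition}\label{prop:disc}
Uniformly for $|v|\le r$, we have $s_j=\sigma_j(\tilde a)\,(1+\cO(\xi^{-1}))$ for $j=0,1$.
\end{proposition}

\begin{proof}
First we show that $\sigma_1(\tilde a)$ and $s_0$ have no common zero when $\xi$ is large. If
$\sigma_1(\tilde a)=0$, then $\tilde a\in\{\frac12,\frac32,\dots\}$. By \eqref{atilde},
$|\arg a|\le\frac\pi8$, and so $|\arg v|\le\frac\pi4$. Then $(\Im v)^2\le\Re v$, and on $L_0$
\[
\Re q=4(3t^2-t\Im v+3\Re v)\ge0 .
\]
If also $s_0=0$, then $Y=Y_1=Y_{-1}$ and its derivative decay exponentially at both ends of
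$L_0$. Multiplying $Y_{tt}=\xi^2qY$ by $\bar Y$ and integrating gives
$\int|Y_t|^2dt+\xi^2\int q|Y|^2dt=0$. The real part of the left side is positive, a
contradiction.

At each point of the disc, therefore, at least one of the quotients
\[
g=\frac{\sigma_0(\tilde a)}{s_0}=\frac{s_1}{\sigma_1(\tilde a)}
\]
has a nonzero denominator. By \eqref{exact} they define one holomorphic function $g$, and
$gs_0=\sigma_0(\tilde a)$ and $s_1=g\sigma_1(\tilde a)$ everywhere.

Next we estimate $g$ on the circle $|v|=r$, where $|a|\asymp\xi$ and
$\varepsilon\asymp\xi^{-1}$. By Lemma~\ref{lem:three} and analytic continuation of
\eqref{stirling},
\[
\sigma_0(a)=-ie^{\xi\Pi_{L_0}}\cG(a)\quad(\Re v\ge0),\qquad
\sigma_1(a)=-ie^{\xi\Pi_{L_1}}\cG(-a)\quad(\Re v\le0).
\]
On the right half of the circle, Lemma~\ref{lem:line} and \eqref{shift} show that the first
quotient is $1+\cO(\xi^{-1})$. On the left half they show the same for the second quotient. By
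the maximum principle, $g-1=\cO(\xi^{-1})$ on the whole disc.
\end{proof}

For real $v$, the estimates \eqref{goal} follow from Proposition~\ref{prop:disc} and
\eqref{atilde}--\eqref{shift}. This completes the proof of Theorem~\ref{thm:neg}.\qed

\subsection{Case II: \texorpdfstring{$H\to+\infty$}{H to plus infinity}}

Apply \eqref{scaling} with $\rho=\max(1,|C|^{1/2})$. This does not decrease $\xi$, and it moves
$(C,D)$ into the compact set where $D\le0$ and $\max(|C|,|D|)=1$. It is enough to prove
Theorem~\ref{thm:pos} near each point of this set, with $\eta_+$ the largest real zero.

If $(C,D)\ne(1,0)$, there is $x>0$ with $F(x)<0$. On the line $\eta=x+it$ we have
$\Re q=12xt^2-F(x)>0$. So this line is $0$-admissible, its right zero is $\eta_+$, and
Lemma~\ref{lem:line} gives the result.

Near $(C,D)=(1,0)$ the only real zero is $\eta_+=\eta_0$, and \eqref{s1} holds by
Lemma~\ref{lem:three}(b). Since $2\Re I_1=I_0<0$, the multiplier $s_1$ is exponentially small.
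Then \eqref{froms1} gives
\[
s_0=\frac{i(2\Im s_1-1)}{|s_1|^2}=-ie^{-2\xi I_0}\big(1+\cO(\xi^{-1})\big).
\]
This proves Theorem~\ref{thm:pos}.\qed

\section{The remainder terms}\label{sec:sharp}

We now confirm the last sentence of Remark~\ref{rem:compare}. In the following statement
$D=1$, and $\xi$ is the parameter of Theorem~\ref{thm:neg}.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] At $C=C_*$,
\[
s_0=\sigma_0(0)\Big[1+\frac{7\cdot2^{5/6}}{1152\sqrt3}\,\frac{\log\xi}\xi+\cO(\xi^{-1})\Big].
\]
Hence $\varepsilon$ cannot be replaced by $\xi^{-1}$ in Theorem~\ref{thm:neg}(i).
\item[(b)] For each fixed $C\in(C_*,C_0)$, the estimate
$\hat R_2=\cO(\xi^{-1}\Gamma(\frac12-\hat a))$ is false.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Scale to $m=1$, $v=0$, which replaces $\xi$ by $\xi'=2^{-5/6}\xi$. With $z=\eta-1$, the
branch continued from $L_{-2}$ is $F^{1/2}=-2z(z+3)^{1/2}$. Since $a=0$, \eqref{line} and
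\eqref{atilde} give
\[
\tilde a=\frac1{48\xi'}\operatorname*{Res}_{z=0}\frac{-3(z+1)}{z^3(z+3)^{3/2}}+\cO(\xi^{-2})
=\frac7{1152\sqrt3\,\xi'}+\cO(\xi^{-2}).
\]
Also $\sigma_0(\tilde a)/\sigma_0(0)=1+\tilde a\log\xi+\cO(\xi^{-1})$, so the formula follows
from Proposition~\ref{prop:disc}. A uniform bound with $\xi^{-1}$ for $C\neq C_*$ would extend
to $C_*$ by continuity, and would contradict this formula.

(b) Let $J=\Re I_1>0$. Then $|e^{-2\pi i\hat a}|=e^{2\xi J}$, and $|s_1|$ and
$|\hat\sigma_1|$ are of order $e^{2\xi J}$. By \eqref{R2}, the estimate in question would make
$s_2-\hat\sigma_2$ exponentially small. But \eqref{froms1} gives
$|s_2|=1+\cO(e^{-2\xi J})$, while \eqref{euler} and \eqref{stirling} give
\[
|\hat\sigma_2|=\frac{1+\cO(e^{-2\xi J})}{|\cG(-\hat a)|}
=1+\frac1{12\xi}\Re\frac1{\hat\kappa^2}+\cO(\xi^{-2}).
\]
Since $\Re\hat\kappa^2\ne0$, this is a contradiction.
\end{proof}

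\section{Discussions}\label{sec:disc}

The proof shows where each Gamma function in Theorem~\ref{thm:neg} comes from.
\begin{enumerate}
\item[(1)] Those in part (ii) carry no information about turning points. For $C\ge\delta_2$,
the single exponential \eqref{s1} and the relations \eqref{froms1} determine everything.
\item[(2)] Those in part (i) are forced by \eqref{exact}. The zeros of $1+e^{2\pi i\tilde a}$
must be shared between $s_0$ and $s_1$, and positivity on $L_0$ assigns the positive ones to
$s_1$. This is in effect a scalar Wiener--Hopf factorization. The logarithm in $\varepsilon$
appears only when $\tilde a$ is replaced by $a$ in the factor $(2\xi)^{\pm\tilde a}$.
\end{enumerate}
Our estimates, like those of \cite{LLW}, concern large parameters only. They do not address the
connection problem for bounded $(p,H)$.

\appendix

\section{Proof of Lemma \ref{lem:periods}}\label{app:A}

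Pairing $\tau$ with $-\tau$ shows that the integral in \eqref{kappa} is real and positive. This
gives the sign of $\kappa^2$.

Let $v<0$, and use the branch of $F^{1/2}$ in \eqref{kappahat}. By Cauchy's theorem,
$\int_{\eta_j}^{\eta_l}F^{1/2}d\eta=I_j-I_l$. By symmetry, $I_0$ is real and $I_1=\bar I_2$.
Hence $\pi i\kappa^2/2=I_1-I_2=2i\Im I_1$.

The primitive $P(\eta)=\int_{\eta_1}^\eta F^{1/2}$ changes sign across the cut from $\eta_1$.
At infinity it equals $\theta+I_1+o(1)$ to the right of this cut, and so $-\theta-I_1+o(1)$ to
the left. Far out on the upper edge of $(-\infty,\eta_0)$ the function $\theta$ is imaginary,
and $F^{1/2}$ is imaginary on the whole edge. Therefore $\Re P(\eta_0)=-\Re I_1$. As
$P(\eta_0)=I_1-I_0$, we get $I_0=2\Re I_1$. It follows that
$\pi i\hat\kappa^2=-2(I_0-I_1)=-2\bar I_1$.

It remains to find the sign of $I_0=I_0(C,D)$. We have
\[
\frac{\partial I_0}{\partial D}=2\int_{\eta_0}^\infty F^{-1/2}d\eta>0,\qquad
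I_0(\rho^2C,\rho^3D)=\rho^{5/2}I_0(C,D).
\]
At $v=0$, direct integration gives $I_1=I_2=\frac8{15}(3m)^{5/2}>0$. For $C_*<C<0$, raise $D$
from the value at which $v=0$ up to $1$; this shows $I_0(C,1)>0$. For $C=0$, homogeneity gives
$\frac56I_0(0,1)=\partial_DI_0(0,1)>0$. For $C>0$ we have
$I_0(C,1)=C^{5/4}I_0(1,C^{-3/2})$. The function $I_0(1,D)$ is strictly increasing. It is
positive for large $D$, because $I_0(C,1)>0$ for small $C$. Finally,
\[
I_0(1,0)=\int_0^\infty\big(2\sqrt{s^3+s}-2s^{3/2}-s^{-1/2}\big)\,ds<0,
\]
since the integrand is negative. So $I_0(C,1)$ changes sign exactly once, at some $C_0>0$.\qed

\section{Proof of Lemma \ref{lem:E}}\label{app:B}

The integral in \eqref{kappa} is an even holomorphic function of $\sqrt v$ near $0$, with value
$\sqrt3\pi/2$ there. This proves the assertion about $\kappa^2$.

On a small disc slit along the negative axis, let $d$ be the principal square root of $v$, and
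put
\[
\mathcal I(v)=\lim_{R\to+\infty}
\Big[2\int_0^R\sqrt t\,\sqrt{t+2d}\,\sqrt{t+3+d}\,dt-\theta(1+d+R)\Big].
\]
The convergence is uniform. So $\mathcal I$ is holomorphic on the slit disc, and continuous up
to both edges and at $0$. It equals $I_2$ for $v\ge0$ and on the lower edge, and $I_1$ on the
upper edge. Take $\log\kappa^2=\log v+\log(\kappa^2/v)$ with principal values. Then
$\mathcal I-\frac{\kappa^2}4\log\frac{\kappa^2}{4e}$ agrees with $E$ for $v\geq0$ and on the
lower edge. Its jump across the slit is $I_1-I_2-\pi i\kappa^2/2$, which vanishes by
\eqref{identities}. It is therefore continuous on the disc, and holomorphic by Morera's
theorem.\qed

\end{document}
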